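\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tA}{\widetilde{A}}

\title{\bf Annulus homeomorphisms with a transitive lift:\\
a short proof of the Addas-Zanata--Tal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a homeomorphism of the closed annulus, isotopic to the identity,
has a transitive lift $F$ to the strip, with positive rotation number on each
boundary line. Addas-Zanata and Tal proved that the left half of the strip
then contains an unbounded closed connected set which projects densely to the
annulus, is mapped into itself by $F$ and by the unit translation to the left,
and escapes to the left at a linear rate. We give a short proof of this
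theorem, together with their description of the set $B^-$ from which it is
obtained. The only topological tools are the Jordan curve theorem and the
boundary bumping theorem.
\end{abstract}

\section{Introduction and statements of the main results}

Let $A=S^1\times[0,1]$ and $\tA=\R\times[0,1]$. We write $p:\tA\to A$ for the
covering map, $p_1,p_2$ for the coordinates on $\tA$, and $T(x,y)=(x+1,y)$.
Throughout, $f$ is a homeomorphism of $A$ which preserves the orientation and
each boundary circle, and $F$ is a lift of $f$, so that $FT=TF$. The rotation
number of a point $z\in\tA$ is the limit of $(p_1(F^n(z))-p_1(z))/n$, when it
exists. The rotation set is the set of all these limits.

Boyland asked whether an area preserving $f$ with zero mean displacement can
have positive rotation numbers without having negative ones. Addas-Zanata and
Tal \cite{AT} studied this question with transitivity in place of area
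preservation. Their hypothesis, which we assume everywhere except in
corollary~\ref{cor}, is:

\begin{quote}
(H) $F$ has a dense orbit, and its rotation numbers on the lines
$\partial_0=\R\times\{0\}$ and $\partial_1=\R\times\{1\}$ are strictly
positive.
\end{quote}

Put $V_c=\{c\}\times[0,1]$ and $V^-=(-\infty,0]\times[0,1]$. Let $B^-$ be the
union of the unbounded connected components of
$$B=\bigcap_{n\ge0}F^{-n}(V^-).$$
We prove the five theorems of \cite{AT}, with their original numbering.

\begin{theorem}\label{t1}
The set $B^-$ is closed and meets $V_0$. It satisfies $F(B^-)\subset B^-$,
and $p(B^-)$ is dense in $A$.
\end{theorem}

\begin{theorem}\label{t2}
The limit set
$\omega(B^-)=\bigcap_{n\ge0}\overline{\bigcup_{i\ge n}F^i(B^-)}$ is empty.
\end{theorem}

\begin{theorem}\label{t3}
There is $d>0$ such that every $z\in B^-$ satisfies
$$\limsup_{n\to\infty}\frac{p_1(F^n(z))-p_1(z)}{n}<-d.$$
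\end{theorem}

The link with Boyland's question is the following consequence.

\begin{corollary}\label{cor}
If $F$ has a dense orbit and fixes no point of $\partial_0\cup\partial_1$,
then its rotation set is an interval and $0$ is an interior point of it.
\end{corollary}

The last two theorems concern the individual components of $B^-$.

\begin{theorem}\label{t4}
Some component $\Gamma$ of $B^-$ has dense projection to $A$ and satisfies
$F(\Gamma)\subset\Gamma$ and $F^{-1}(\Gamma)\subset T^k(\Gamma)$ for an
integer $k>0$. In particular $f(p(\Gamma))=p(\Gamma)$.
\end{theorem}

\begin{theorem}\label{t5}
Every component $\Gamma$ of $B^-$ satisfies $T^{-1}(\Gamma)\subset\Gamma$.
\end{theorem}

By theorems \ref{t3} and \ref{t5}, the component given by theorem \ref{t4} has
all the properties listed in the abstract. This is the main result of
\cite{AT}.

Tal \cite{Tal} later adapted the method to the torus. Boyland's question was
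settled through forcing theory by Le Calvez and Tal \cite{LT}, and a stronger
form of it by Conejeros and Tal \cite{CT}. Recently Pir\'an \cite{Pi} has
studied the global stable continua of rotational horseshoes. None of these
results is used here, and we know of no proof of theorems
\ref{t1}--\ref{t5} other than that of Addas-Zanata and Tal.

In \cite{AT}, theorems \ref{t1}, \ref{t4} and \ref{t5} all rest on a long
construction of an order between components. It is followed by a case analysis
according to whether $p$ is injective on a component, which way the component
spirals, and how $F$ moves it. Two observations remove most of this work.

The first is that an induction, applied in \cite[Proposition 11]{AT} to one
invariant component, does not require the set to be connected. It gives a
single density statement, proposition \ref{dense}, from which theorem
\ref{t1}, theorem \ref{t2} and the density in theorem \ref{t4} follow at once.
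Thus theorems \ref{t1}--\ref{t3} need no order at all.

The second is that the component in theorem \ref{t4} can be named in advance:
it is the one through the lowest point of $B^-\cap V_0$. To prove this we do
use an order, but we define it on a class of sets on which $F^{\pm1}$ and
$T^{\pm1}$ all act, and one lemma gives all its properties. The proof shows
that no other component lies below the chosen one, and theorem \ref{t5}
follows in a few lines.

The remaining ingredients come from earlier work. The construction of $B^-$ is
Birkhoff's \cite{Bi}; see also Le Calvez \cite{LC}. From \cite{AT} we take the
domain $\Omega$ in proposition \ref{dense}, the idea of ordering unbounded
sets, the device of truncating a set that lies beneath a lowest component, and
the passage from theorem \ref{t2} to theorem \ref{t3} and the corollary. Our
lemmas \ref{compl}, \ref{collar} and \ref{order}(v) are variants of
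Proposition~2 and Lemmas 3 and 13 there.

\section{Basic tools}

\subsection{Preliminaries}

Topological notions for subsets of $\tA$ are relative to $\tA$. Each iterate
of $F$ moves points by a bounded amount. Conjugation by $(x,y)\mapsto(x,1-y)$
preserves (H), and the words ``by symmetry'' refer to this reflection.

We use transitivity in the following form:
\begin{equation}\label{trans}
\text{if $U,U'$ are nonempty and open, then $F^n(U)\cap U'\ne\emptyset$ for
some $n>0$.}
\end{equation}
Indeed, $W=U\cap F^{-i}(U')$ is nonempty for some $i\in\mathbb Z$. A dense
orbit visits $W$ infinitely often, so $F^m(W)$ meets $W$ for some $m>|i|$, and
$n=m+i$ works.

Since the boundary rotation numbers are positive, $F$ moves every boundary
point to the right. By compactness of $A$ there is $\epsilon_0>0$ such that
\begin{equation}\label{right}
p_1(F(z))>p_1(z)\quad\text{whenever $p_2(z)\le\epsilon_0$ or
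$p_2(z)\ge1-\epsilon_0$.}
\end{equation}

Adding the left end $L$ and the right end $R$ turns $\tA$ into a closed disk,
and $F$ extends to it, fixing both ends. Put $\widehat V^-=V^-\cup\{L\}$. The
boundary bumping theorem \cite[Theorem 5.6]{Na} states that, if $E$ is a
nonempty proper subset of a metric continuum $K$, then the closure of each
component of $E$ meets the boundary of $E$ in $K$. Taking
$E=K\setminus\{L\}$ and $E=K\cap\widehat V^-$ gives:

\begin{fact}\label{bump}
Let $K\subset\tA\cup\{L\}$ be a continuum containing $L$.
\begin{itemize}
\item[(a)] Every component of $K\setminus\{L\}$ is closed in $\tA$ and
unbounded.
\item[(b)] If $K\not\subset\widehat V^-$, then the component of $L$ in
$K\cap\widehat V^-$ meets $V_0$.
\end{itemize}
\end{fact}

\begin{fact}\label{cross}
Let $P\subset\tA$ be a connected set containing $(a,0)$ and a point of
$\partial_1$. Let $Q\subset\tA$ be closed, connected and unbounded to the
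left. If $Q$ contains a point $(b,0)$ with $b>a$, then $P$ meets $Q$.
\end{fact}

\begin{proof}
Otherwise $P$ lies in one component of the open set $\tA\setminus Q$. That
component contains a simple arc from $(a,0)$ to $\partial_1$ which touches the
boundary only at its endpoints. By the Jordan curve theorem, the arc separates
$(b,0)$ from a left half-strip. This is impossible, as $Q$ is connected.
\end{proof}

\subsection{Branches and the set $B^-$}

A \emph{branch} is a closed, connected, unbounded set $C\subset\tA$ such that
$\bigcup_{n\ge0}F^n(C)$ is bounded to the right. A branch misses
$\partial_0\cup\partial_1$, because boundary points tend to $R$. The maps
$F^{\pm1}$ and $T^{\pm1}$ send branches to branches. The components of $B^-$
are branches, and $B^-$ is the union of all the branches whose forward orbit
stays in $V^-$.

\begin{lemma}\label{compl}
The complement of a branch is connected.
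\end{lemma}

\begin{proof}
Let $W$ be an open right half-strip missing the forward orbit of the branch
$C$. Suppose $U$ is a component of $\tA\setminus C$ other than the one
containing $W$. For $n\ge0$, the set $F^n(U)$ is a component of
$\tA\setminus F^n(C)$ which is bounded to the right, so it misses $W$. This
contradicts (\ref{trans}).
\end{proof}

\begin{lemma}\label{birk}
The set $B^-\cup\{L\}$ is a continuum which meets $V_0$. Moreover, for some
integer $k>0$,
\begin{equation}\label{incl}
F(B^-)\subset B^-,\qquad T^{-1}(B^-)\subset B^-,\qquad
F^{-1}(B^-)\subset T^k(B^-).
\end{equation}
\end{lemma}

\begin{proof}
Let $K_n$ be the component of $L$ in $\bigcap_{j=0}^nF^{-j}(\widehat V^-)$.
These continua decrease, and each contains a left half-strip. Their
intersection is a continuum lying between $B^-\cup\{L\}$ and $B\cup\{L\}$, so
it equals $B^-\cup\{L\}$ by fact \ref{bump}(a).

If $F^{-1}(K_n)\subset\widehat V^-$, then
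$F^{-1}(K_n)\subset K_{n+1}\subset K_n$. In that case no point outside $V^-$
ever enters $K_n$, contrary to (\ref{trans}). So fact \ref{bump}(b) applies to
$F^{-1}(K_n)$ and shows that $K_{n+1}$ meets $V_0$. By compactness, $B^-$
meets $V_0$.

Finally, choose $k>0$ with $F^{-1}(V^-)\subset T^k(V^-)$. Each of $F$,
$T^{-1}$ and $T^{-k}F^{-1}$ maps $B$ into $B$, and therefore $B^-$ into $B^-$.
\end{proof}

A branch $C$ meets $V_c$ for all sufficiently negative $c$. Whenever it does,
let $\ell_C(c)$ and $u_C(c)$ be the heights of the lowest and of the uppermost
point of $C\cap V_c$. Set
$$\ell(C)=\liminf_{c\to-\infty}\ell_C(c),\qquad
u(C)=\limsup_{c\to-\infty}u_C(c).$$
Compact parts of $C$ stay away from the boundary. Hence, if $p(C)$ is dense,
then $\ell(C)=0$ and $u(C)=1$.

\begin{lemma}\label{collar}
For every $\epsilon>0$ there is $m>0$ such that each branch $C$ satisfies
$\ell(C)\le\epsilon$ or $u(F^m(C))\ge1-\epsilon$.
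\end{lemma}

\begin{proof}
By (\ref{trans}) there are $z$ and $m>0$ with $p_2(z)<\epsilon$ and
$p_2(F^m(z))>1-\epsilon$. Let $\lambda$ be the vertical segment from
$\partial_0$ to $z$, and $\mu$ the one from $F^m(z)$ to $\partial_1$. The path
$\lambda\cup F^{-m}(\mu)$ joins $\partial_0$ to $\partial_1$, so its image
under $T^{-j}$ meets $C$ for all large $j$. For each such $j$, either $C$
meets $T^{-j}(\lambda)$ or $F^m(C)$ meets $T^{-j}(\mu)$.
\end{proof}

\subsection{On the density of backward orbits}

\begin{proposition}\label{dense}
Let $D\subset B^-$ be a nonempty closed set, all of whose components are
unbounded, with $F(D)\subset D$ and $T^{-1}(D)\subset D$. Then
$Y=\bigcup_{n\ge0}F^{-n}(D)$ is dense in $\tA$.
\end{proposition}

\begin{proof}
Suppose that $E=\tA\setminus\overline Y$ is nonempty. Note that $F(E)=E$ and
$T(E)\subset E$. We construct two open sets which violate (\ref{trans}).

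\smallskip\noindent
{\it The set $O$.} The components of $E$ are open and are permuted by $F$. By
(\ref{trans}), any of them is sent to any other, and to itself, by a positive
iterate. So there are finitely many. Hence some point $z\in E$ is joined to
$T^j(z)$ by a path in $E$, for some $j>0$. Let $O_0\subset E$ be a bounded
connected open neighborhood of this path. For large $i_0$, the set
$$O=\bigcup_{i\ge i_0}T^{ij}(O_0)$$
is open, connected, unbounded to the right, and disjoint from $Y\cup V^-$.

\smallskip\noindent
{\it The set $\Omega$.} By lemma \ref{collar}, applied to a component of $D$,
the set $D$ comes within $\epsilon_0$ of a boundary line. By symmetry we may
assume that this line is $\partial_0$. So for some $c\le0$ the lowest point
$(c,\delta)$ of $D\cap V_c$ has $0<\delta\le\epsilon_0$. Put
$v=\{c\}\times[0,\delta)$. The set $D\cup v$ is closed; let $\Omega$ be the
component of its complement which contains $(-\infty,c)\times\{0\}$. We claim
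that
\begin{equation}\label{pocket}
\Omega\subset V^-\qquad\text{and}\qquad F^{-1}(v)\subset\Omega.
\end{equation}
If $\Omega$ met $\tA\setminus V^-$, it would contain that half-strip and so
meet $\partial_1$. This contradicts fact \ref{cross}, with $P=\Omega$ and $Q$
the union of $v$ and the component of $D$ through $(c,\delta)$. Next, the
connected set $F^{-1}(v)$ misses $D$, because $F(D)\subset D$ and $v$ misses
$D$. By (\ref{right}) it misses $v$ and contains a point of
$(-\infty,c)\times\{0\}$. This proves (\ref{pocket}).

\smallskip\noindent
{\it The induction.} We show that $O$ misses $F^{-n}(\Omega)$ for all
$n\ge0$. For $n=0$ this holds because $\Omega\subset V^-$. Assume it for $n$.
By (\ref{pocket}),
$$\partial\bigl(F^{-n-1}(\Omega)\bigr)\subset F^{-n-1}(D)\cup F^{-n-1}(v)
\subset Y\cup F^{-n}(\Omega),$$
so $O$ misses the boundary of $F^{-n-1}(\Omega)$. Now $O$ is connected and
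unbounded to the right, while $F^{-n-1}(\Omega)$ is bounded to the right.
Hence the two sets are disjoint.

Thus no forward iterate of $O$ meets $\Omega$, contrary to (\ref{trans}).
\end{proof}

\subsection{On the order of branches}

This subsection is needed only for theorems \ref{t4} and \ref{t5}. For
branches $C$ and $C'$, write $C\prec C'$ if there are a path $\beta$ from $C$
to $\partial_0$ and a path $\beta'$ from $C'$ to $\partial_1$ such that
$$(C\cup\beta)\cap(C'\cup\beta')=\emptyset.$$
We then say that $C$ is \emph{below} $C'$. By its definition, this relation is
preserved by $F^{\pm1}$ and $T^{\pm1}$, and reversed by the reflection.

\begin{lemma}\label{order}
Let $C$ and $C'$ be branches.
\begin{itemize}
\item[(i)] If $C\prec C'$, then $\ell_C<\ell_{C'}$ and $u_C<u_{C'}$ near
$-\infty$. In particular $\ell(C)\le\ell(C')$ and $u(C)\le u(C')$.
\item[(ii)] If $C$ and $C'$ are disjoint, then exactly one is below the other.
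\item[(iii)] The relation $C\prec C'$ persists when either branch is replaced
by a branch contained in it. Moreover, $\prec$ is transitive.
\item[(iv)] If $C,C'\subset V^-$ are disjoint, both meet $V_0$, and
$\ell_C(0)<\ell_{C'}(0)$, then $C\prec C'$.
\item[(v)] If $C\prec T(C)$, then $\ell(C)>0$. If $T(C)\prec C$, then
$u(C)<1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $V_c$ lie to the left of $\beta\cup\beta'$. If
$\ell_{C'}(c)<\ell_C(c)$, then the disjoint sets
$P=(\{c\}\times[0,\ell_{C'}(c)])\cup C'\cup\beta'$ and $Q=C\cup\beta$
contradict fact \ref{cross}. So $\ell_C(c)<\ell_{C'}(c)$, and
$u_C(c)<u_{C'}(c)$ follows by symmetry.

(ii) By lemma \ref{compl}, there are a path $\alpha$ from $C$ to $\partial_0$
missing $C'$, and a path $\alpha'$ from $C'$ to $\partial_0$ missing $C$. Take
$V_c$ to the left of both. Let $\beta$ and $\beta'$ be the vertical segments
joining the lowest point of $(C\cup C')\cap V_c$ to $\partial_0$ and the
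uppermost one to $\partial_1$. Say the lowest point is in $C$. If the
uppermost one were also in $C$, then $P=\beta\cup C\cup\beta'$ and
$Q=C'\cup\alpha'$ would contradict fact \ref{cross}. So it is in $C'$, and
$\beta,\beta'$ show that $C\prec C'$. By (i), the opposite relation cannot
hold as well.

(iii) Shrinking $C$ preserves the inequality $u_C<u_{C'}$ near $-\infty$, and
shrinking $C'$ preserves $\ell_C<\ell_{C'}$. So the first claim follows from
(i) and (ii). Now let $C\prec C'\prec C''$. If $C$ met $C''$, then $C\cup C''$
would be a branch disjoint from $C'$, with $\ell_{C\cup C''}<\ell_{C'}$ and
$u_{C\cup C''}>u_{C'}$ near $-\infty$. This contradicts (i) and (ii). So $C$
and $C''$ are disjoint, and $\ell_C<\ell_{C''}$ gives $C\prec C''$.

(iv) Take $\beta=\{0\}\times[0,\ell_C(0)]$, and let $\beta'$ be the straight
segment from $(0,\ell_{C'}(0))$ to $(1,1)$.

(v) If $C\prec T(C)$, then (i) gives $c_0$ with $\ell_C(c)<\ell_C(c-1)$ for
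all $c\le c_0$. So $\ell(C)$ is at least the minimum of $p_2$ on the compact
set $C\cap([c_0-1,c_0]\times[0,1])$, which is positive. The other claim
follows by symmetry.
\end{proof}

In particular, if $\Gamma$ is a component of $B^-$ and $C\subset B^-$ is a
branch, then
\begin{equation}\label{tri}
C\subset\Gamma,\qquad C\prec\Gamma\qquad\text{or}\qquad\Gamma\prec C.
\end{equation}

\section{Proof of theorem \ref{t2}}

By lemma \ref{birk}, the set $D=\omega(B^-)$ equals
$\bigcap_{n\ge0}F^n(B^-)$. It is closed, $F(D)=D$ and $T^{-1}(D)\subset D$.
Also, $D\cup\{L\}$ is a decreasing intersection of continua, so the components
of $D$ are unbounded by fact \ref{bump}(a). If $D$ were nonempty, proposition
\ref{dense} would make $\bigcup_{n\ge0}F^{-n}(D)=D$ dense in $\tA$. But
$D\subset V^-$. \qed

\section{Proof of theorem \ref{t1}}

Lemma \ref{birk} gives everything except density. By proposition \ref{dense},
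the set $\bigcup_{n\ge0}F^{-n}(B^-)$ is dense in $\tA$. By (\ref{incl}), its
projection is $p(B^-)$. \qed

\section{Proof of theorem \ref{t3}}

The compact sets $F^n(B^-)\cap([-1,0]\times[0,1])$ decrease, and their
intersection is empty by theorem \ref{t2}. So there is $N>0$ with
$F^n(B^-)\subset T^{-1}(V^-)$ for all $n\ge N$. Then $TF^N(B^-)$ is a union of
branches whose forward orbits stay in $V^-$, so it lies in $B^-$. Iterating,
\begin{equation}\label{drift}
T^jF^{jN}(B^-)\subset B^-\qquad\text{for all }j\ge0.
\end{equation}
Hence $p_1(F^n(z))\le-\lfloor n/N\rfloor$ for all $z\in B^-$ and $n\ge0$, and
$d=1/(2N)$ works. \qed

\begin{proof}[Proof of corollary \ref{cor}]
Neither boundary rotation number is zero. If they have the same sign, we may
assume (H), after conjugating by $(x,y)\mapsto(-x,y)$ if necessary. Take
$z\in B^-$ and a limit of the empirical measures along the forward orbit of
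$p(z)$. This measure is $f$-invariant, and its mean displacement is negative
by theorem \ref{t3}. Birkhoff's ergodic theorem then gives a point with
negative rotation number. So in every case the rotation set contains numbers
of both signs.

Franks \cite{Fr} proved that, when $f$ is chain transitive, every rational
number between two rotation numbers is the rotation number of a periodic
orbit. This applies here by (\ref{trans}). Handel \cite{Ha} proved that the
rotation set is always closed. Therefore it is an interval.
\end{proof}

\section{Proof of theorem \ref{t4}}

Let $\Gamma_0$ and $\Gamma_1$ be the components of $B^-$ through the lowest
and the uppermost point of $B^-\cap V_0$, respectively. They may coincide. We
prove the theorem for $\Gamma=\Gamma_0$.

\begin{lemma}\label{pull}
If $C$ is a branch with $C\prec\Gamma_0$ and $F(C)\subset B^-$, then
$C\subset B^-$.
\end{lemma}

\begin{proof}
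It suffices to show that $C\subset V^-$. If this fails, apply fact
\ref{bump}(b) to $C\cup\{L\}$, and then fact \ref{bump}(a) to the resulting
continuum. We obtain a branch $C^*\subset C\cap V^-$ which meets $V_0$. Its
forward orbit stays in $V^-$, so $C^*\subset B^-$. Since $C^*$ misses
$\Gamma_0$, the choice of $\Gamma_0$ and lemma \ref{order}(iv) give
$\Gamma_0\prec C^*$. But $C^*\prec\Gamma_0$ by lemma \ref{order}(iii).
\end{proof}

We now ask whether $F(\Gamma_0)$ is below $\Gamma_0$. The next two lemmas
treat the two answers.

\begin{lemma}\label{good}
Suppose $F(\Gamma_0)$ is not below $\Gamma_0$. Then no branch contained in
$B^-$ is below $\Gamma_0$, and $\Gamma_0$ has all the properties stated in
theorem \ref{t4}.
\end{lemma}

\begin{proof}
By (\ref{tri}) for the branch $F(\Gamma_0)$, either
$\Gamma_0\subset F^{-1}(\Gamma_0)$ or $F^{-1}(\Gamma_0)\prec\Gamma_0$. In both
cases lemma \ref{order}(iii) shows that
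$$C\prec\Gamma_0\ \Longrightarrow\ F^{-1}(C)\prec F^{-1}(\Gamma_0)
\ \Longrightarrow\ F^{-1}(C)\prec\Gamma_0.$$
So if a branch $C\subset B^-$ were below $\Gamma_0$, repeated use of lemma
\ref{pull} would give $F^{-n}(C)\subset B^-$ for all $n\ge0$. Then
$C\subset\omega(B^-)$, contrary to theorem \ref{t2}. This proves the first
claim.

It follows that $F^{-1}(\Gamma_0)$ is not below $\Gamma_0$, for it would then
lie in $B^-$ by lemma \ref{pull}. Hence $F(\Gamma_0)\subset\Gamma_0$.

Likewise $T^{-1}(\Gamma_0)\subset B^-$ is not below $\Gamma_0$. Neither is
$T(\Gamma_0)$, because it contains the branch $TF^N(\Gamma_0)$, which lies in
$B^-$ by (\ref{drift}). So (\ref{tri}) for the branch $T^{-1}(\Gamma_0)$
leaves only $T^{-1}(\Gamma_0)\subset\Gamma_0$.

By (\ref{incl}), the connected set $T^{-k}F^{-1}(\Gamma_0)$ lies in $B^-$. It
contains $T^{-k}(\Gamma_0)\subset\Gamma_0$, so it lies in $\Gamma_0$. Thus
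$F^{-1}(\Gamma_0)\subset T^k(\Gamma_0)$, and $f(p(\Gamma_0))=p(\Gamma_0)$.
Finally, $\bigcup_{n\ge0}F^{-n}(\Gamma_0)$ is dense by proposition
\ref{dense}, and its projection is $p(\Gamma_0)$.
\end{proof}

\begin{lemma}\label{bad}
Suppose $F(\Gamma_0)\prec\Gamma_0$. Then $\ell(\Gamma_0)>0$ and
$u(\Gamma_0)=1$.
\end{lemma}

\begin{proof}
Since $\prec$ is transitive,
$F^n(\Gamma_0)\prec\Gamma_0\prec F^{-n}(\Gamma_0)$ for all $n\ge1$.

We claim that $\Gamma_0\prec T(\Gamma_0)$. If not, (\ref{tri}) for the branch
$T^{-1}(\Gamma_0)$ gives $\Gamma_0\subset T(\Gamma_0)$ or
$T(\Gamma_0)\prec\Gamma_0$. In both cases $C\prec\Gamma_0$ implies
$T(C)\prec\Gamma_0$, by lemma \ref{order}(iii). Hence
$$T^jF^n(\Gamma_0)\prec\Gamma_0\qquad\text{for all }j,n\ge1.$$
Fix $j$. By (\ref{drift}) this branch lies in $B^-$ when $n=jN$, and lemma
\ref{pull} lets us lower $n$ one step at a time down to $1$. So
$T^jF(\Gamma_0)\subset V^-$ for every $j\ge1$, which is absurd. The claim
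follows, and lemma \ref{order}(v) gives $\ell(\Gamma_0)>0$.

Now let $0<\epsilon<\ell(\Gamma_0)$ and take $m$ from lemma \ref{collar}. The
branch $C=F^{-m}(\Gamma_0)$ has $\ell(C)\ge\ell(\Gamma_0)>\epsilon$, so
$u(\Gamma_0)=u(F^m(C))\ge1-\epsilon$. Letting $\epsilon\to0$ gives
$u(\Gamma_0)=1$.
\end{proof}

Whichever of the two lemmas applies, $u(\Gamma_0)=1$. By symmetry,
$\ell(\Gamma_1)=0$. By lemma \ref{order}(iv), either $\Gamma_0=\Gamma_1$ or
$\Gamma_0\prec\Gamma_1$, so $\ell(\Gamma_0)\le\ell(\Gamma_1)=0$. This excludes
the case of lemma \ref{bad}. Hence lemma \ref{good} applies, and the theorem
is proved. \qed

\section{Proof of theorem \ref{t5}}

We have just seen that $u(\Gamma_0)=1$ and that no component of $B^-$ is below
$\Gamma_0$. So every component $\Gamma$ satisfies $\Gamma=\Gamma_0$ or
$\Gamma_0\prec\Gamma$, and therefore $u(\Gamma)=1$. By symmetry,
$\ell(\Gamma)=0$. By lemma \ref{order}(v), neither of $\Gamma$ and $T(\Gamma)$
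is below the other. Hence (\ref{tri}) for the branch $T^{-1}(\Gamma)$ gives
$T^{-1}(\Gamma)\subset\Gamma$. \qed

\end{document}
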